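\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainresult}{Main Result}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}

\title{Tight Regret for Profit Maximization in Bilateral Trade\\ Against an Adaptive Adversary}
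\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A broker repeatedly posts one price to a seller and another to a buyer, earns the spread when both accept, and learns only whether the trade took place. Br\"ustle, Di Gregorio, Fusco, and Leonardi recently proved that regret $O(T^{2/3}\log^{7/3}T)$ is attainable against an oblivious adversary. The best known lower bound was the $\Omega(T^{2/3})$ bound of one-sided pricing.

We give a polynomial-time algorithm with regret $O(T^{2/3}\log T)$. The bound holds with high probability, against adaptive adversaries, and without ever subsidizing a trade. We also prove a matching lower bound, so the minimax regret against an adaptive adversary is $\Theta(T^{2/3}\log T)$.

Finally, we show that even i.i.d.\ valuations force regret $\Omega(T^{2/3}\log^{2/3}T)$. Learning two prices is therefore strictly harder than learning one. For oblivious and i.i.d.\ valuations, a factor $\log^{1/3}T$ remains between our bounds.
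\end{abstract}

\section{Introduction}

In bilateral trade, a broker stands between a seller who owns a good and a buyer who wants it, and each of them values the good privately \cite{MS83}. The simplest thing the broker can do is to make a take-it-or-leave-it offer to each side. If the broker meets a new pair of agents every day and has no prior information about them, choosing these offers is an online learning problem.

We study this problem for a broker who maximizes profit and sees only whether each trade succeeds. The exponent of the regret was settled recently. Br\"ustle, Di Gregorio, Fusco, and Leonardi \cite{BDFL26} proved an $O(T^{2/3}\log^{7/3}T)$ bound for valuation sequences fixed in advance. Castiglioni, Lunghi, and Marchesi \cite{CLM26c} proved an $\widetilde O(T^{2/3})$ bound for i.i.d.\ valuations.

Both works compare their result with one-sided pricing, where the minimax regret is $\Theta(T^{2/3})$. The lower bound there is due to Kleinberg and Leighton \cite{KL03}, and the upper bound follows by running the bandit algorithm of \cite{AB10} on $T^{1/3}$ prices. This leaves open whether the second price costs anything at all and, if so, how much.

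\subsection{Our Results}

Table~\ref{tab:results} summarizes the results. The upper bound uses only the trade bit. The lower bounds hold even if the learner sees each agent's decision separately.

\begin{itemize}
\item Against any adaptive adversary, a polynomial-time algorithm has regret $O\bigl((T\log T)^{2/3}\log^{1/3}(T/\delta)\bigr)$ with probability $1-\delta$, and $O(T^{2/3}\log T)$ in expectation (Theorem~\ref{thm:upper}). This lowers the exponent of the logarithm in Theorem~4.1 of \cite{BDFL26} from $7/3$ to $1$, and allows a stronger adversary.
\item Every algorithm has regret $\Omega(T^{2/3}\log T)$ against some adaptive adversary (Theorem~\ref{thm:adaptive}). The minimax rate in this setting is thus determined up to a constant factor.
\item Every algorithm has regret $\Omega(T^{2/3}\log^{2/3}T)$ for some i.i.d.\ valuations, and hence against some oblivious adversary (Theorem~\ref{thm:iid}). In particular, the logarithms in \cite{BDFL26,CLM26c} cannot all be removed.
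\end{itemize}

We do not determine the exact rate for oblivious or i.i.d.\ valuations. Our bounds place it between $T^{2/3}\log^{2/3}T$ and $T^{2/3}\log T$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
Setting & Previous upper bound & Upper bound (Thm.~\ref{thm:upper}) & Lower bound\\
\hline
Adaptive & --- & $O(T^{2/3}\log T)$ & $\Omega(T^{2/3}\log T)$ (Thm.~\ref{thm:adaptive})\\
Oblivious & $O(T^{2/3}\log^{7/3}T)$ \cite{BDFL26} & $O(T^{2/3}\log T)$ & $\Omega(T^{2/3}\log^{2/3}T)$ (Thm.~\ref{thm:iid})\\
I.i.d. & $\widetilde O(T^{2/3})$ \cite{BDFL26,CLM26c} & $O(T^{2/3}\log T)$ & $\Omega(T^{2/3}\log^{2/3}T)$ (Thm.~\ref{thm:iid})\\
\hline
\end{tabular}
\caption{Regret for profit maximization with posted prices. The previous lower bound was $\Omega(T^{2/3})$ \cite{KL03}.}
\label{tab:results}
\end{table}

\subsection{Challenges}

\paragraph{Sharing samples across scales.}
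The known estimators write a trade probability as a sum of $\Theta(\log T)$ differences, one for each level of a tree over seller prices. They then spend separate queries on each level. To reach the optimal rate, a single query must be informative for all levels at once. At the same time, the queries must earn as much as the prices that the learner currently favors.

\paragraph{One-sided error.}
The adversary may concentrate its valuations right next to the best pair of prices. An estimator that averages over nearby prices would miss this mass, so the estimate must never be too small. This requires queries on a prescribed side of each candidate, even when the favored prices form an irregular set with many holes.

\paragraph{Reusing probability mass.}
A rectangle with valuation mass $\eps$ can hide a profit bump of height about $\eps$. Disjoint bumps therefore give only $\Omega(T^{2/3})$. A stronger lower bound has to stack bumps of many aspect ratios while keeping the valuation density nonnegative.

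\subsection{Related work}

\paragraph{Learning posted prices in bilateral trade.}
Castiglioni, Lunghi, and Marchesi estimated multivariate distribution functions from one-bit queries \cite{CLM26a}. They then obtained stochastic regret $\widetilde O(T^{7/10})$ \cite{CLM26b} and $\widetilde O(T^{2/3})$ \cite{CLM26c}. The closest work to ours is \cite{BDFL26}. From these papers we take the idea of telescoping along a binary tree of seller prices and using that each difference is monotone in the buyer price. The dyadic partition of the price triangle in Section~\ref{sec:algorithm} also appears in the Sierpinski sampling of \cite{BDFL26}. We do not use their localized sampling lemma or their information-ratio argument. Gains from trade \cite{CCCFL24} and profit over general mechanisms \cite{DDFS26} lead to different benchmarks.

\paragraph{Adversarial bandits.}
Sampling from a smoothed version of the exponential weights, with an estimator adapted to the smoothing, is the idea of kernel-based bandit methods \cite{BLE17}. Estimators whose variance is governed by the number of edges of a network are familiar from combinatorial bandits \cite{CL12,MFJRF25}. Our high-probability analysis combines a variance bonus, as in \cite{ACFS02}, with a soft truncation in the style of Catoni \cite{Cat12}.

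\paragraph{Lower-bound tools.}
Riesz products over rectangles of equal area come from discrepancy theory \cite{Hal81,Tem95}; see \cite{BF17} for their relation to binary nets. Sums of bumps along a hyperbolic cross are standard in approximation theory \cite{DTU18}. An adversary that switches off an arm's bonus after a fixed number of plays was used for $m$-set bandits in \cite{BCC26}. The constant-profit base instance is a two-sided analogue of the equal-revenue instance of \cite{KL03}, and a similar one appears in the appendix of \cite{BDFL26}.

\section{The Learning Model}

In round $t=1,\dots,T$, a seller and a buyer have valuations $s_t,b_t\in[0,1]$, and the learner posts prices $p_t,q_t\in[0,1]$. Trade occurs if $s_t\le p_t$ and $q_t\le b_t$, in which case the learner earns $q_t-p_t$. The learner observes only the trade bit $z_t$.

We encode prices as $x=(p,1-q)$ and valuations as $v=(s,1-b)$, and compare points coordinatewise. Trade then occurs exactly when $x\ge v$, and the profit in round $t$ is
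\[
r_t(x)=g(x)\ind{x\ge v_t},\qquad g(x)=1-x_1-x_2 .
\]
We write $y_t$ for the action played in round $t$.

An \emph{adaptive} adversary chooses $v_t$, possibly at random, as a function of the preceding rounds and without seeing $y_t$. An \emph{oblivious} adversary fixes $v_1,\dots,v_T$ in advance. In the \emph{i.i.d.} setting, the $v_t$ are independent draws from one distribution, whose two coordinates may be correlated. For an algorithm $\cA$ and an environment $\cS$, set
\[
\Reg_T=\sup_{x\in[0,1]^2}\sum_{t=1}^T\bigl(r_t(x)-r_t(y_t)\bigr),
\qquad
R_T(\cA,\cS)=\sup_{x\in[0,1]^2}\E\sum_{t=1}^T\bigl(r_t(x)-r_t(y_t)\bigr).
\]
The second quantity is the regret used in \cite{BDFL26}, and $R_T\le\E\,\Reg_T$. Our upper bound is for $\Reg_T$ and our lower bounds are for $R_T$.

\paragraph{Notation.}
Let $[n]=\{1,\dots,n\}$. For a finitely supported signed measure $w$ on $\R^2$, write
\[
w[v]=\sum_{y\ge v}w(y).
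\]
For a nonnegative measure $\sigma$, let $|\sigma|$ be its total mass. If $w$ is supported on the support of $\sigma$, let $\|w\|_\sigma^2=\sum_y w(y)^2/\sigma(y)$. We make no attempt to optimize constants.

\section{Technical Overview}

\subsection{The Upper Bound}

Suppose we draw $y$ from a distribution $\sigma$ and observe the trade bit $z$. Then $z\,w(y)/\sigma(y)$ has mean $w[v]$ and second moment at most $\|w\|_\sigma^2$. A signed measure $w$ thus describes an estimator. The following object is all that our algorithm needs.

\begin{definition}\label{def:design}
Let $\pi$ be a nonzero, nonnegative measure with finite support in $\R^2$. A \emph{design} for $\pi$ consists of:
\begin{itemize}
\item a nonnegative measure $\sigma$ with $|\sigma|=|\pi|$, supported on the product of the two coordinate projections of the support of $\pi$;
\item for each $x$ in the support of $\pi$, a signed measure $w_x$ on the support of $\sigma$ such that $w_x[v]\ge\ind{x\ge v}$ for all $v\in\R^2$.
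\end{itemize}
The design has \emph{error} at most $\eps$ if, for all $v\in\R^2$,
\[
\bigl|\sigma[v]-\pi[v]\bigr|\le\eps
\qquad\text{and}\qquad
\sum_x\pi(x)\bigl(w_x[v]-\ind{x\ge v}\bigr)\le\eps .
\]
Its \emph{variance} is $\sum_x\pi(x)\|w_x\|_\sigma^2$.
\end{definition}

\begin{mainresult}[Design Lemma]\label{lem:design}
There is a universal constant $C_0$ such that, for every $\pi$ and every integer $h\ge0$, there is a design for $\pi$ with error at most $C_0|\pi|(h+1)2^{-h}$ and variance at most $C_0(h+1)2^h$. It can be computed with a number of arithmetic operations polynomial in $2^h$ and the size of the support of $\pi$.
\end{mainresult}

We apply the lemma to the exponential weights on a grid of polynomial size. With $n=2^h$, the regret is then of order
\[
\frac{T\log n}{n}+\sqrt{T\,n\log n\,\log T},
\]
which is $T^{2/3}\log T$ for $n\approx T^{1/3}$.

To prove the lemma, we route the mass of $\pi$ through a network with $O(h2^h)$ edges. A path starts at a buyer price, descends a tree of seller prices, and ends at a seller price. The two ends of a random path form the query. Conditional on any node of the path, these ends are independent, which lets one query serve all $h$ levels.

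To keep the network small, we merge light nodes. Each merged node exchanges some flow with a node above it and a node below it. This supplies the queries needed for one-sided estimates. An amortized argument bounds the number of nodes that have to wait for a merge.

\subsection{The Lower Bounds}

Both lower bounds perturb an instance whose expected profit is constant on a square.

For the adaptive bound, we tile the square in $h\approx\log T$ ways by $n\approx T^{1/3}$ rectangles, and give each rectangle a hidden sign. A Riesz product turns these signs into a valid density. Some actions agree with the signs in all $h$ tilings and gain about $h/n$ per round. The adversary erases a rectangle's sign before the learner has visited it often enough to learn it. The learner has time to erase only half of the rectangles.

For the i.i.d.\ bound, we stack $h$ bumps of height and area $A$ around one hidden point. The stack has height $hA$, but its squared $L^2$ norm is only $O(hA^3)$. It stays hidden for $A\approx(Th)^{-1/3}$.

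\section{\texorpdfstring{$O(T^{2/3}\log T)$}{O(T\^{}(2/3) log T)} Regret for the Adversarial Setting}

\begin{theorem}[Regret bound]\label{thm:upper}
Let $T\ge2$ and $\delta\in(0,1)$. Algorithm~\ref{alg:main} uses polynomially many arithmetic operations in $T$ and always posts $p_t<q_t$. Against every adaptive adversary, with probability at least $1-\delta$,
\[
\Reg_T\le C\,(T\log T)^{2/3}\log^{1/3}(T/\delta),
\]
where $C$ is a universal constant. With $\delta=1/T$, it follows that $\E\,\Reg_T=O(T^{2/3}\log T)$.
\end{theorem}

In this section we derive the theorem from the Design Lemma, which is proved in Section~\ref{sec:design}.

\subsection{The adversarial algorithm}\label{sec:algorithm}

Let $K$ be the least power of two with $K\ge T^{1/3}$. Let $\cX$ be the set of actions with prices $(i/K,k/K)$, where $0\le i<k<K$ are integers.

Restricting the comparator to $\cX$ costs at most $2/K$ per round. Indeed, given $(p,q)$, take $i=\lceil pK\rceil$ and $k=\min\{\lfloor qK\rfloor,K-1\}$. If $i<k$, the rounded prices preserve every trade and lose at most $2/K$ of the spread. Otherwise $q-p<2/K$, and any action of $\cX$ will do, since its profit is nonnegative.

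For each dyadic block of $\{0,\dots,K-1\}$ of size $K2^{-d}\ge2$, consider the actions with $i$ in the lower half of the block and $k$ in its upper half. Call this set a \emph{square} of depth $d$. The squares are product sets and partition $\cX$. There are $2^d$ squares of depth $d$, and $0<g\le2^{-d}$ on each of them.

Set $\Lambda=\log(3K^2/\delta)$, and let $h\ge0$ be the least integer with $2^h\ge(T\log T/\Lambda)^{1/3}$. Since $\Lambda\ge\frac23\log T$, we have $2^h=O(T^{1/3})$. Define
\[
\eps=C_0(h+1)2^{-h},\qquad D=2C_0(h+1)2^h,\qquad
\eta=\min\Bigl\{\tfrac12,\sqrt{\Lambda/(DT)}\Bigr\},\qquad
\psi(a)=a+\sqrt{1+a^2}.
\]

\begin{algorithm}[H]
\caption{Exponential weights with designs}\label{alg:main}
\begin{algorithmic}[1]
\State Let $\pi_1$ be uniform on $\cX$
\For{$t=1,\dots,T$}
\State Apply the Design Lemma with parameter $h$ to the restriction of $\pi_t$ to each square
\State Let $\sigma_t$ be the sum of the resulting measures, and let $w_{t,x}$, $x\in\cX$, be the resulting signed measures
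\State Play $y_t\sim\sigma_t$ and observe $z_t$
\For{$x\in\cX$}
\State $\hat r_t(x)\gets g(x)\,z_t\,w_{t,x}(y_t)/\sigma_t(y_t)$ and $V_t(x)\gets g(x)^2\|w_{t,x}\|_{\sigma_t}^2$
\State $M_t(x)\gets(1+\eta^2V_t(x))\,\psi(\eta\hat r_t(x))$ if $\eta^2V_t(x)\le1$, and $M_t(x)\gets2$ otherwise
\EndFor
\State $\pi_{t+1}\gets\pi_tM_t/\Phi_t$, where $\Phi_t=\sum_x\pi_t(x)M_t(x)$
\EndFor
\end{algorithmic}
\end{algorithm}

Each square is a product set, so $\sigma_t$ is a probability distribution on $\cX$. In particular, $p_t<q_t$. The running time is polynomial by the Design Lemma.

\subsection{Proving the regret bound}

Let $\E_t$ denote expectation over $y_t$, conditional on the past and on $v_t$. Write $\bar r_t=\E_t\,r_t(y_t)$.

\begin{lemma}[One round]\label{lem:round}
For every $t$ and every $x\in\cX$,
\[
\E_t\bigl[e^{\eta r_t(x)}/M_t(x)\bigr]\le1
\qquad\text{and}\qquad
\E_t\Phi_t\le\exp\bigl(\eta\bar r_t+4\eta\eps+3\eta^2D\bigr).
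\]
\end{lemma}

\begin{proof}
We drop the index $t$ from everything except $\E_t$. Put $r^+(x)=\E_t\hat r(x)=g(x)w_x[v]$. Then
\[
0\le r(x)\le r^+(x),\qquad \E_t\hat r(x)^2\le V(x).
\]
Summing the guarantees of the Design Lemma over the squares gives
\begin{equation}\label{eq:sums}
\sum_x\pi(x)\bigl(r^+(x)-r(x)\bigr)\le\eps,
\qquad
\sum_x\pi(x)V(x)\le\sum_{d\ge0}2^d4^{-d}\,\frac D2=D .
\end{equation}
It also gives $|\sigma[v']-\pi[v']|\le\eps$ for all $v'$. Now
\[
x_1\ind{x\ge v}=\int_0^1\ind{x\ge(\max\{a,v_1\},v_2)}\,da,
\]
and similarly for $x_2$. So $r$ is a signed mixture of functions $\ind{x\ge v'}$ of total weight $3$, and
\begin{equation}\label{eq:koksma}
\sum_x\pi(x)r(x)\le\bar r+3\eps .
\end{equation}

We use $1/\psi(a)=\psi(-a)$ and $0<\psi(a)\le1+a+a^2/2$. Fix $x$ and omit it from the notation. If $\eta^2V\le1$, then
\[
e^{\eta r}\,\E_t\psi(-\eta\hat r)\le e^{\eta r}\bigl(1-\eta r+\eta^2V/2\bigr)\le1+\eta^2V,
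\]
because $e^{\eta r}\le e^{1/2}<2$. This is the first inequality of the lemma. In the same case $\eta r^+\le\eta\sqrt V\le1$, so
\[
\E_tM\le(1+\eta^2V)\bigl(1+\eta r^++\eta^2V/2\bigr)\le1+\eta r^++3\eta^2V .
\]
If $\eta^2V>1$, then $M=2$, and both conclusions are immediate. Averaging the bound on $\E_tM$ over $\pi$ and using \eqref{eq:sums} and \eqref{eq:koksma} proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\Lambda>T\log2$, the claim follows from $\Reg_T\le T$. Assume that $\Lambda\le T\log 2$, so that $2^h=\Theta((T\log T/\Lambda)^{1/3})$.

By Lemma~\ref{lem:round}, each of the products
\[
\prod_t\frac{e^{\eta r_t(x)}}{M_t(x)}\quad(x\in\cX),
\qquad
\prod_t\frac{\Phi_t}{\exp(\eta\bar r_t+4\eta\eps+3\eta^2D)}
\]
has expectation at most one. By Markov's inequality and a union bound, with probability at least $1-2\delta/3$ the former are all at most $3|\cX|/\delta$ and the latter is at most $3/\delta$. Moreover, $\pi_{T+1}(x)\le1$ means that $\prod_tM_t(x)\le|\cX|\prod_t\Phi_t$. Taking logarithms, on this event
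\[
\max_{x\in\cX}\sum_tr_t(x)-\sum_t\bar r_t\le4\eps T+3\eta DT+\frac{2\Lambda}{\eta}.
\]
By the Azuma--Hoeffding inequality, $\sum_t(\bar r_t-r_t(y_t))\le\sqrt{2T\Lambda}$ with probability at least $1-\delta/3$. Adding the discretization error,
\[
\Reg_T\le4\eps T+5\sqrt{DT\Lambda}+4\Lambda+\sqrt{2T\Lambda}+\frac{2T}K .
\]
Since $h+1=O(\log T)$, every term is $O((T\log T)^{2/3}\Lambda^{1/3})$. Finally, $\Lambda=O(\log(T/\delta))$.
\end{proof}

\section{Proof of the Design Lemma}\label{sec:design}

The main work is the following statement about matrices. We call the first coordinate of a cell its \emph{column} and the second its \emph{row}.

\begin{proposition}\label{prop:matrix}
Let $h\ge1$ and $N=256\cdot2^h$. Let $P$ be a nonnegative measure on $[2^h]\times[N]$ in which every row has mass one. There are a nonnegative measure $Q$ of mass $N$ on the same set, a set of \emph{good} cells whose complement has $P$-mass at most $N/8$, and signed measures $w_x$ on the support of $Q$, one for each good cell $x$, such that for all $v\in\R^2$:
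\begin{enumerate}[label=(\roman*)]
\item $w_x[v]\ge\ind{x\ge v}$ for every good $x$;
\item $|Q[v]-P[v]|\le20h$ and $\sum_{x\text{ good}}P(x)\bigl(w_x[v]-\ind{x\ge v}\bigr)\le80h$;
\item $\sum_{x\text{ good}}P(x)\|w_x\|_Q^2\le2\cdot10^5Nh$.
\end{enumerate}
\end{proposition}

We prove the proposition in Sections~\ref{sec:network}--\ref{sec:variance} and deduce the Design Lemma in Section~\ref{sec:reduction}.

\subsection{Building the network}\label{sec:network}

Arrange the columns in a complete binary tree of depth $h$. Its nodes are intervals of columns, which we call \emph{strips}. Write $P(I)$ for the mass of $I\times[N]$.

A \emph{state} $u$ at a strip $I$ has a set of rows $S_u$ and an interval of rows $W_u\supseteq S_u$, called its \emph{window}. Its cells are those of $I\times S_u$, and its mass is $m(u)=P(I\times S_u)$. States of mass zero are discarded.

We process the strips from the root down. Each strip receives \emph{incoming} states, whose row sets are disjoint and cover all of its mass. The incoming states at the root are the $N$ \emph{initial} states, with $S_u=W_u=\{y\}$ for $y\in[N]$. At a leaf we do nothing. At any other strip, call an incoming state \emph{light} if its mass is at most $1$, and proceed as follows.

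\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item \textbf{Cuts.} Set $c_0=0$. Given $c_{k-1}$, let $c_k$ be the least row $c$ such that the light states with windows in $(c_{k-1},c]$ have total mass at least $1$. Stop when no such row exists. This gives \emph{cuts} $c_1<\dots<c_r$, where possibly $r=0$. Put $J_k=(c_{k-1},c_k]$ for $k\in[r]$, put $J_{r+1}=(c_r,N]$, and let $J_k$ be empty for all other $k$.

\item \textbf{Cores.} For $k\in[r]$, put in $G_k$ all light states with windows in $J_k\setminus\{c_k\}$. Their total mass is less than $1$. Add further light states with windows in $J_k$, one at a time, until the total mass $m(G_k)$ lies in $[1,2)$. Let $G_{r+1}$ consist of all light states with windows in $J_{r+1}$, so that $m(G_{r+1})<1$.

\item \textbf{Passengers.} The \emph{queue} at $c_k$ consists of the light states outside $G_k$ whose window contains $c_k$ and no other cut. Move states from this queue to a set $H_k$, oldest first, until $m(H_k)\ge1$ or the queue is empty. (Age is defined below.) Then $m(H_k)<2$, and the windows of these \emph{passengers} lie in $J_k\cup J_{k+1}$. Let $H_{r+1}=\emptyset$.

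\item \textbf{Merging.} For $k\in[r+1]$, create a \emph{fresh} state $\nu_k$. Its row set is the union of the row sets in $G_k\cup H_k$, and its window is $J_{k-2}\cup\dots\cup J_{k+2}$. We call $\nu_k$ the \emph{home} of the states in $G_k\cup H_k$, and add the following \emph{merge edges}.
\begin{itemize}
\item Each passenger, and each state in $G_{r+1}$, sends flow equal to its mass to its home.
\item Each $u\in G_k$ with $k\in[r]$ sends flow $m(u)/(3m(G_k))$ to each of $\nu_{k-2}$ and $\nu_{k+2}$ whose index lies in $[r]$. It sends the rest of its mass, which is at least $m(u)/3$, to its home.
\end{itemize}

\item \textbf{Splitting.} The \emph{outgoing} states are the fresh states and the incoming states that were not merged. We say that the latter \emph{wait}. Each outgoing state $u$ creates an incoming state $u'$ in each child strip, with the same row set and window. A \emph{split edge} carries flow $m(u')$ from $u$ to $u'$.
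\end{enumerate}

At the root, $c_k=k$ for all $k\in[N]$, and every initial state is merged. Every other state is either fresh or obtained by splits from a unique fresh state, called its \emph{origin}. The \emph{age} of an incoming state is the depth of its strip minus the depth of its origin's strip. It is at least $1$.

Write $f(e)$ for the flow on an edge $e$. For $k,k+2\in[r]$, the core $G_k$ sends $1/3$ to $\nu_{k+2}$, and $G_{k+2}$ sends $1/3$ to $\nu_k$. Hence every non-initial state $u$ has inflow $m(u)$, and every state outside the leaves has outflow $m(u)$. Two further facts follow directly from the construction.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:grow} Windows can only grow along an edge.
\item\label{F:cover} At any strip, a given row lies in the windows of at most five fresh states, of total mass less than $20$. Therefore it lies in the windows of at most five incoming states of any given age.
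\end{enumerate}

\paragraph{The measure $Q$.}
Start one unit of mass at each initial state, and let it leave each state $u$ along the edge $e$ with probability $f(e)/m(u)$. This defines a Markov measure $\mathsf M$ of total mass $N$ on paths $\omega$, with $\mathsf M(u\in\omega)=m(u)$ and $\mathsf M(e\in\omega)=f(e)$. The \emph{endpoint} of a path is the cell formed by the column of its leaf and the row of its initial state. Let $Q$ be the image of $\mathsf M$ under the endpoint map.

Conditional on $u\in\omega$, the parts of $\omega$ before and after $u$ are independent. So the column and row of the endpoint are conditionally independent, with laws that we denote by $a_u$ and $b_u$. The law $a_u$ is supported on the strip of $u$. By \ref{F:grow}, $b_u$ is supported on $W_u$. The head of a split edge has no other incoming edge, so $b_u$ is also the row law of the origin of $u$.

\paragraph{Good cells.}
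A cell $x$ with $P(x)>0$ has a \emph{home path}, formed by the non-initial states that contain it. This path starts at a fresh state of the root and ends at a leaf. Its edge set $\cE(x)$ consists of $h$ split edges and fewer than $h$ merge edges, each leading from a state to its home.

Call $\nu_k$ \emph{good} if $3\le k\le r-2$. Call $x$ good if $P(x)>0$ and all fresh states on its home path are good. At each strip, the fresh states that are not good have total mass less than $17$. So the cells that are not good have mass at most $17\cdot2^h\le N/8$.

A good state $\nu_k$ has mass less than $4$, and its rows lie in $J_k\cup J_{k+1}$. It receives flow $1/3$ from $G_{k+2}$, whose windows lie above these rows, and $1/3$ from $G_{k-2}$, whose windows lie below them. Thus every state $u$ on the home path of a good cell satisfies
\begin{equation}\label{eq:central}
b_u\{y>\max S_u\}\ge\tfrac1{12},\qquad b_u\{y<\min S_u\}\ge\tfrac1{12}.
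\end{equation}

\subsection{Counting the edges}

\begin{lemma}\label{lem:count}
There are at most $14Nh$ outgoing states in total. Consequently,
\[
\sum_{x:P(x)>0}P(x)\sum_{e\in\cE(x)}\frac1{f(e)}\le168Nh .
\]
\end{lemma}

\begin{proof}
There are fewer than $2^h$ non-leaf strips, and their masses sum to $Nh$. A light state whose window contains no cut belongs to a core. Every outgoing state therefore has one of the following five types.

\emph{Fresh states.} There are at most $r+1\le P(I)+1$ at a strip $I$, hence at most $2Nh$ in total.

\emph{Waiting states that are not light.} There are at most $P(I)$ at $I$, hence at most $Nh$ in total.

\emph{States left in a queue.} Suppose that the queue at $c_k$ is not emptied, and let $a$ be the least age of a passenger in $H_k$. The states left behind have age at most $a$, and their windows contain $c_k$. By \ref{F:cover}, there are at most $5a$ of them. Since $m(H_k)\ge1$,
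\[
5a\le5\sum_{u\in H_k}m(u)\,\mathrm{age}(u).
\]
Along the home path of a cell, the ages of the merged states sum to at most $h$. Summing over all cuts and strips gives at most $5Nh$ states.

\emph{Waiting states whose window contains $c_r$.} By \ref{F:cover} there are at most $5h$ per strip, hence at most $Nh$ in total.

\emph{Waiting states whose window contains at least two cuts, but not $c_r$.} Let $u$ be such a state, and let $c_k$ be the highest cut in $W_u$. Then $J_k\subseteq W_u$ and $c_{k+1}\notin W_u$. Let $\nu$ be the origin of $u$, created at a strip $I'$. Charge $u$ to the cells of the states in $G_k$. These cells have mass at least $1$ and lie in $I'\times W_\nu$.

At this merge, the window on the home path of each charged cell changes from a subset of $W_\nu=W_u$ to a set containing $c_{k+1}\notin W_\nu$. By \ref{F:grow}, this happens at most once for a given cell and a given $\nu$. At most one incoming state per strip has origin $\nu$. So at most $P(I'\times W_\nu)$ states of this type have origin $\nu$. By \ref{F:cover}, the sum over all $\nu$ is at most $5Nh$.

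This proves the first claim. It follows that there are at most $28Nh$ split edges. Each merge edge on a home path leads from the head of a split edge to its home. So at most $56Nh$ edges lie on home paths. The cells whose home path uses $e$ have mass at most $3f(e)$, which gives the second claim.
\end{proof}

\subsection{The estimators and their error}

Fix a good cell $x$, and let $u_0$ be the first state of its home path. For a state $u$ on this path, let $b_u^+$ and $b_u^-$ be $b_u$ conditioned on the first and second event in \eqref{eq:central}. They are supported above and below $x_2$, respectively, and $b_u^\pm\le12b_u$.

For $e=(u,u')\in\cE(x)$, let $\lambda_e=f(e)/m(u)$. If $\lambda_e=1$, put $w_e=0$. Otherwise, let $\tilde a_e$ be the column law of a path that visits $u$ and leaves it by an edge other than $e$. Then
\[
a_{u'}-a_u=(1-\lambda_e)(a_{u'}-\tilde a_e).
\]
Take independent columns $A'\sim a_{u'}$ and $A\sim\tilde a_e$. With $\delta_A$ the point mass at $A$, put
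\[
w_e=(1-\lambda_e)\,\E\Bigl[(\delta_{A'}-\delta_A)\otimes\bigl(\ind{A'>A}\,b_u^++\ind{A'<A}\,b_u^-\bigr)\Bigr].
\]
The estimator of $x$ is
\[
w_x=a_{u_0}\otimes b_{u_0}^++\sum_{e\in\cE(x)}w_e .
\]

\begin{proof}[Proof of Proposition~\ref{prop:matrix}(i) and (ii)]
Fix $v$. Say that a number \emph{separates} a set if the set has an element smaller than it and an element at least as large as it. Call a state \emph{critical} if $v_1$ separates its strip and $v_2$ separates its window.

\medskip\noindent\textbf{Step 1: The error of one term.}
The last state of the home path has column law $\delta_{x_1}$. Hence
\[
\delta_x=a_{u_0}\otimes\delta_{x_2}+\sum_{(u,u')\in\cE(x)}(a_{u'}-a_u)\otimes\delta_{x_2}.
\]
Compare this with $w_x$ term by term. The edge $e=(u,u')$ contributes to $w_x[v]-\ind{x\ge v}$ the amount
\[
(1-\lambda_e)\,\E\Bigl[\bigl(\ind{A'\ge v_1}-\ind{A\ge v_1}\bigr)\bigl(b_u^{\pm}\{y\ge v_2\}-\ind{x_2\ge v_2}\bigr)\Bigr],
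\]
where $\pm$ is the sign of $A'-A$. The product inside the expectation lies in $[0,1]$. So the contribution lies in $[0,1-\lambda_e]$, and it vanishes unless $u$ is critical. Similarly, the first term contributes a number in $[0,1]$, which vanishes unless $v_2$ separates $W_{u_0}$. This proves (i).

\medskip\noindent\textbf{Step 2: Critical mass.}
At each depth, $v_1$ separates at most one strip. A window separated by $v_2$ contains the row $\lceil v_2\rceil$. By \ref{F:cover}, the critical fresh states therefore have total mass at most $20h$.

The maximal strips not separated by $v_1$ partition the columns. Call an incoming state at such a strip an \emph{exit} if $v_2$ separates its window. Exits have disjoint sets of cells. An exit is not an initial state, and its origin is critical. So the exits also have total mass at most $20h$.

\medskip\noindent\textbf{Step 3: Summing the errors.}
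We sum the contributions from Step 1 over the good cells, with weights $P(x)$. The first terms give at most $20$, by \ref{F:cover}. The home of a merged critical state is a critical fresh state, so the merge edges give at most $20h$.

Now let $u$ be a critical outgoing state whose two children have masses $m'$ and $m''$. Its split edges give at most
\[
m'\frac{m''}{m(u)}+m''\frac{m'}{m(u)}\le2\min\{m',m''\}.
\]
If both masses are positive, at least one child is an exit. So the split edges give at most $40h$ in total. The sum of all contributions is at most $20+60h\le80h$.

\medskip\noindent\textbf{Step 4: Comparing $Q$ with $P$.}
Decompose $Q[v]$ and $P[v]$ over the incoming states $u$ at those maximal unseparated strips whose columns are at least $v_1$. The paths through $u$ contribute $m(u)\,b_u\{y\ge v_2\}$ to $Q[v]$. The cells of $u$ with row at least $v_2$ contribute their mass to $P[v]$. Both contributions lie in $[0,m(u)]$, and they are equal unless $u$ is an exit. Thus $|Q[v]-P[v]|\le20h$.
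\end{proof}

\subsection{The variance}\label{sec:variance}

\begin{proof}[Proof of Proposition~\ref{prop:matrix}(iii)]
Fix a good cell $x$. Cut its home path at its fresh states into \emph{epochs} with edge sets $\cE_1,\cE_2,\dots$. Epoch $k$ starts at a fresh state $s_k$ and follows one or more split edges. Unless it is the last epoch, it ends with a merge edge, whose tail we denote by $t_k$. Define functions of the path $\omega$ by
\[
Z_k=\frac{\ind{s_k\in\omega}}{m(s_k)}
+\sum_{e=(u,u')\in\cE_k}\left[\Bigl(\frac1{f(e)}-\frac1{m(u)}\Bigr)\ind{e\in\omega}
+\frac{\ind{u\in\omega,\ e\notin\omega}}{m(u)}\right],
\qquad Z=\sum_kZ_k .
\]

\medskip\noindent\textbf{Step 1: Domination.}
For $e=(u,u')$ we have $|w_e|\le12(1-\lambda_e)(a_{u'}+\tilde a_e)\otimes b_u$. By the Markov property, the endpoint map sends the restriction of $\mathsf M$ to $\{e\in\omega\}$ to $f(e)\,a_{u'}\otimes b_u$. It sends the restriction to $\{u\in\omega,\ e\notin\omega\}$ to $(1-\lambda_e)m(u)\,\tilde a_e\otimes b_u$. Also, $(1-\lambda_e)/f(e)=1/f(e)-1/m(u)$.

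The first term of $w_x$ is handled in the same way. Therefore $|w_x|$ is at most $12$ times the image of the measure $Z\,\mathsf M$. In particular, $w_x$ is supported on the support of $Q$. By Cauchy--Schwarz on each fiber of the endpoint map,
\begin{equation}\label{eq:dom}
\|w_x\|_Q^2\le144\int Z^2\,d\mathsf M .
\end{equation}

\medskip\noindent\textbf{Step 2: One epoch.}
The head of a split edge has no other incoming edge. So $Z_k=0$ unless $s_k\in\omega$, and a path that leaves the epoch cannot re-enter it. On a split edge $e=(u,u')$ we have $f(e)=m(u')$, so the sum defining $Z_k$ telescopes:
\begin{itemize}
\item if $\omega$ follows the epoch up to $u$ and then takes a different edge, then $Z_k=2/m(u)$;
\item if $\omega$ follows the whole epoch, then $Z_k=1/f(e)$, where $e$ is its last edge.
\end{itemize}
These events have measure at most $m(u)$ and $f(e)$, respectively. Since the flow on an edge is at most the mass of its tail,
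\begin{equation}\label{eq:epoch}
\int Z_k^2\,d\mathsf M\le5\sum_{e\in\cE_k}\frac1{f(e)},
\qquad
\sum_k\int Z_k\,d\mathsf M\le3|\cE(x)|\le6h .
\end{equation}

\medskip\noindent\textbf{Step 3: Earlier epochs.}
For any state $u$, define
\[
B(u)=\E\left[\sum_k\frac{\ind{\omega\text{ visits }t_k\text{ strictly before }u}}{m(t_k)}\ \middle|\ u\in\omega\right].
\]
Since $x_2\in W_{t_k}$ for every $k$, \ref{F:grow} gives $B(u)=0$ whenever $x_2\notin W_u$. We show by induction along the network that $B(u)\le3$ for all $u$.

For initial states, $B=0$. For any other state,
\[
B(u)=\sum_{e=(u',u)}\frac{f(e)}{m(u)}\left(B(u')+\frac{\ind{u'\text{ is some }t_k}}{m(u')}\right).
\]
If no predecessor of $u$ is one of the $t_k$, this is an average of numbers that are at most $3$.

Otherwise $u$ is fresh. Exactly one predecessor $t$ is one of the $t_k$, since there is at most one per strip. Let $\nu_i$ be the home of $t$, which is good. There are two cases.
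\begin{itemize}
\item If $u=\nu_i$, then $u$ receives flow $1/3$ from $G_{i-2}$, whose windows avoid $x_2$.
\item If $u=\nu_{i\pm2}$, then $t\in G_i$ and $x_2\in J_i$. In this case $u$ receives flow at least $1/3$ from its own core $G_{i\pm2}$, whose windows avoid $x_2$.
\end{itemize}
In both cases, flow at least $1/3$ comes from states with $B=0$. Hence
\[
B(u)\le\frac{3\,(m(u)-1/3)+1}{m(u)}=3 .
\]

\medskip\noindent\textbf{Step 4: Wrapping up.}
Suppose that $\omega$ visits $s_k$ and $s_\ell$, with $k<\ell$. Until $s_\ell$, it stays in strips containing $x_1$. It therefore follows all split edges of epoch $k$ and visits $t_k$. The edge from $t_k$ to its home has flow at least $m(t_k)/3$, so Step 2 gives $Z_k\le3/m(t_k)$.

Now $Z_\ell$ vanishes unless $s_\ell\in\omega$, and it depends only on the part of $\omega$ from $s_\ell$ onward. By the Markov property and Step 3,
\[
\int Z_\ell\sum_{k<\ell}Z_k\,d\mathsf M\le3B(s_\ell)\int Z_\ell\,d\mathsf M\le9\int Z_\ell\,d\mathsf M .
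\]
Together with \eqref{eq:epoch}, this yields
\[
\int Z^2\,d\mathsf M\le5\sum_{e\in\cE(x)}\frac1{f(e)}+108h .
\]
By \eqref{eq:dom} and Lemma~\ref{lem:count}, the sum in (iii) is at most $144\,(5\cdot168+108)Nh\le2\cdot10^5Nh$.
\end{proof}

\subsection{From matrices to designs}\label{sec:reduction}

\begin{proof}[Proof of the Design Lemma]
We use induction on $h$, with $C_0=10^9$. For $h\le1$, let $y$ be the coordinatewise maximum of the support of $\pi$. Take $\sigma=|\pi|\delta_y$ and $w_x=\delta_y$. The error is at most $|\pi|$ and the variance is $1$.

Let $h\ge2$. Scaling $\pi$ and $\sigma$ by the same factor scales the error and leaves the variance unchanged. So we may assume that $|\pi|=N=256\cdot2^h$.

\medskip\noindent\textbf{Step 1: Rounding to quantiles.}
Draw $X\sim\pi/N$, and let $\kappa_i(a)=\min\{y:\Pr(X_i\le y)\ge a\}$ be the quantile function of $X_i$. Given $X$, draw $U_i$ uniformly from $(\Pr(X_i'<X_i\mid X),\Pr(X_i'\le X_i\mid X)]$, where $X'$ is an independent copy of $X$. Then $U_i$ is uniform on $(0,1]$, and $X_i=\kappa_i(U_i)$. Define
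\[
\bar X=\bigl(\lceil2^hU_1\rceil,\lceil NU_2\rceil\bigr),
\qquad
\phi(i,k)=\bigl(\kappa_1(i/2^h),\kappa_2(k/N)\bigr).
\]
Let $P$ be $N$ times the law of $\bar X$. Every row has mass $1$ and every column has mass $256$.

Each coordinate of $\phi$ is nondecreasing. So for every $v$ there is an integer point $\bar v$ such that $\phi(c)\ge v$ if and only if $c\ge\bar v$, for all cells $c$. We always have $\phi(\bar X)\ge X$. If $\bar X\ge\bar v$ but $X\not\ge v$, then $\bar X_i=\bar v_i$ for some $i$. Thus
\begin{equation}\label{eq:round}
\ind{\bar X\ge\bar v}\ge\ind{X\ge v},
\qquad
P[\bar v]-\pi[v]\le257 .
\end{equation}

\medskip\noindent\textbf{Step 2: Combining two designs.}
Apply Proposition~\ref{prop:matrix} to $P$. Let $\tilde Q$ and $\tilde w_c$ be the images of $Q$ and $w_c$ under $\phi$. By Cauchy--Schwarz, $\|\tilde w_c\|_{\tilde Q}\le\|w_c\|_Q$.

Let $\pi'(x)=N\Pr(X=x,\ \bar X\text{ is not good})$, so that $\pi'\le\pi$ and $|\pi'|\le N/8$. By induction, $\pi'$ has a design $(\sigma',w')$ for the parameter $h-2$. (If $\pi'=0$, take $\sigma'=0$.) Its error and variance satisfy
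\[
\eps'\le128C_0(h-1),\qquad D'\le C_0(h-1)2^{h-2}.
\]
Define
\[
\sigma=\tfrac12\tilde Q+\tfrac12(\pi-\pi'+\sigma'),
\qquad
w_x=\E\bigl[\ind{\bar X\text{ good}}\,\tilde w_{\bar X}+\ind{\bar X\text{ not good}}\,w'_x\bigm|X=x\bigr].
\]
The measure $\sigma$ has the required mass and support. By Proposition~\ref{prop:matrix}(i) and \eqref{eq:round}, $w_x[v]\ge\ind{x\ge v}$.

By Proposition~\ref{prop:matrix}(ii) and \eqref{eq:round}, the error is at most
\[
80h+257+\eps'\le256C_0(h+1)=C_0N(h+1)2^{-h}.
\]
Finally, $\sigma\ge\tilde Q/2$ and $\sigma\ge\sigma'/2$. By convexity of the squared norm, the variance is at most
\[
4\cdot10^5Nh+2D'\le C_0(h+1)2^h .
\]

\medskip\noindent\textbf{Step 3: Running time.}
The network has $O(Nh)$ states, each with at most three outgoing edges. The laws $a_u$ and $b_u$ are computed by one backward and one forward pass over it. All other quantities are explicit finite sums, and the recursion has depth at most $h/2$.
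\end{proof}

\section{Separation Between One-Sided and Two-Sided Pricing}

In this section the learner may observe both bits $\ind{v_{t,1}\le y_{t,1}}$ and $\ind{v_{t,2}\le y_{t,2}}$. It may also post any prices in $[0,1]^2$.

\begin{theorem}[Adaptive adversary]\label{thm:adaptive}
There is a universal $c>0$ such that, for all sufficiently large $T$ and every algorithm $\cA$, some adaptive adversary $\cS$ satisfies $R_T(\cA,\cS)\ge c\,T^{2/3}\log T$.
\end{theorem}

\begin{theorem}[I.i.d.\ valuations]\label{thm:iid}
There is a universal $c>0$ such that, for all sufficiently large $T$ and every algorithm $\cA$, some valuation distribution $\cD$ satisfies $R_T(\cA,\cD)\ge c\,T^{2/3}\log^{2/3}T$. The same bound holds for some valuation sequence fixed in advance.
\end{theorem}

\subsection{A family of instances}

Let $\cB=[0,1/4]^2$, on which $1/2\le g\le1$. The function $F_0=1/(4g)$ is the distribution function of a measure of mass $1/2$ on $\cB$. This measure has an atom of mass $1/4$ at the origin, positive densities on the two axes, and density $1/(2g^3)\ge1/2$ in the interior. Complete it to a probability distribution with atoms of mass $1/6$ at $(0,1)$, $(1,0)$, and $(1,1)$.

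Let $\rho$ be any probability density on $[0,1]^2$ with uniform marginals. Adding the signed density $\frac12(\rho(4v)-1)$ on $\cB$ gives another probability distribution, which we call $\cD_\rho$. Put
\[
\Gamma_\rho(u)=\int_{[0,u_1]\times[0,u_2]}(\rho-1),
\qquad
\gamma_\rho(x)=
\begin{cases}\Gamma_\rho(4x),&x\in\cB,\\0,&x\notin\cB.\end{cases}
\]

\begin{claim}\label{cl:family}
Under $\cD_\rho$, the expected profit of $x$ is at most $\frac14+\frac1{32}g(x)\gamma_\rho(x)$, with equality on $\cB$. The Kullback--Leibler divergence between the feedback laws at $x$ under $\cD_\rho$ and $\cD_{\rho'}$ is at most $(\gamma_\rho(x)-\gamma_{\rho'}(x))^2$.
\end{claim}

\begin{proof}
The perturbation leaves both marginals unchanged. It changes the trade probability at $x$ by $\gamma_\rho(x)/32$. This gives the profit formula on $\cB$, and shows that the feedback law outside $\cB$ does not depend on $\rho$.

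Let $x\notin\cB$. If $g(x)\le0$, its profit is not positive. Otherwise, the three extra atoms do not trade. Let $x'$ be the coordinatewise minimum of $x$ and $(1/4,1/4)$. The expected profit is then $g(x)F_0(x')\le g(x')F_0(x')=1/4$.

For $x\in\cB$, the atoms give each of the four feedback outcomes probability at least $1/6$. Each of these probabilities differs by $|\gamma_\rho(x)-\gamma_{\rho'}(x)|/32$ between the two instances. The $\chi^2$ bound (Appendix~\ref{app:ineq}) gives the last claim.
\end{proof}

\subsection{The adaptive lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Let $h$ be the least integer with $n:=8^{h-1}\ge100\,T^{1/3}$. Then $n=\Theta(T^{1/3})$ and $h=\Theta(\log T)$. For large $T$, also $n\le T$.

\medskip\noindent\textbf{Step 1: A Riesz product.}
Write $u\in[0,1)^2$ in base $8$ as $u_1=0.\alpha_1\alpha_2\dots$ and $u_2=0.\beta_1\beta_2\dots$. For $j\in[h]$, let $R_j(u)$ be the rectangle of points that share with $u$ the digits $\alpha_1,\dots,\alpha_{j-1}$ and $\beta_1,\dots,\beta_{h-j}$. There are $n$ rectangles of \emph{level} $j$, each of area $1/n$. Let $(\xi_j,\zeta_j)\in[0,1)^2$ be the relative coordinates of $u$ in $R_j(u)$. Their leading digits are $\alpha_j$ and $\beta_{h-j+1}$, which we call the \emph{local digits} of level $j$.

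Consider any product $\prod_{j=1}^h(1+f_j)$ with the following properties: $|f_j|\le1$, the function $f_j$ depends only on $R_j(u)$ and the two local digits, and it has mean zero in each local digit separately. We can remove the factors $h,h-1,\dots$ by averaging over $\alpha_h,\alpha_{h-1},\dots$ in turn. Likewise, we can remove the factors $1,2,\dots$ by averaging over $\beta_h,\beta_{h-1},\dots$. This shows that:
\begin{enumerate}[label=(\alph*)]
\item the product is a probability density with uniform marginals;
\item under this density, the joint law of $R_j(u)$ and the local digits of level $j$ has density $1+f_j$ with respect to the uniform law, so each rectangle has mass $1/n$;
\item on a rectangle of level $j$, the function $\prod_{k<j}(1+f_k)$ depends only on $u_2$, and has mean one on each eighth of the rectangle's height.
\end{enumerate}

Let $\varphi$ be the piecewise linear function on $[0,1]$ with $\varphi(0)=0$ and slopes $+1,-1,-1,+1$ on the four quarters. Given a coefficient $\tau_R\in\{-1,0,1\}$ for every rectangle $R$ of every level, define
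\[
f_j(u)=\tau_{R_j(u)}\,\varphi'(\xi_j)\,\varphi'(\zeta_j),
\qquad
\rho_\tau=\prod_{j=1}^h(1+f_j),
\]
using right derivatives. Write $\Gamma_\tau$ for $\Gamma_{\rho_\tau}$, and similarly $\gamma_\tau$.

\medskip\noindent\textbf{Step 2: The profit perturbation.}
Expand $\rho_\tau-1=\sum_jf_j\prod_{k<j}(1+f_k)$. For a rectangle $R$ of level $j$, let $\varphi_R(\zeta)$ be the integral over $[0,\zeta]$ of $\varphi'$ times the function in (c), taken in relative coordinates. By (c), $\varphi_R$ agrees with $\varphi$ at multiples of $1/8$ and is monotone between consecutive multiples. It depends only on coefficients of levels below $j$.

Since $\varphi$ and $\varphi_R$ vanish at $0$ and $1$, only the rectangles containing $u$ contribute to $\Gamma_\tau(u)$. We obtain
\begin{equation}\label{eq:riesz}
\Gamma_\tau(u)=\frac1n\sum_{j=1}^h\tau_{R_j(u)}\,\varphi(\xi_j)\,\varphi_{R_j(u)}(\zeta_j).
\end{equation}
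Both $\varphi$ and $\varphi_R$ are bounded by $1/4$ in absolute value. Let $\chi(d)=1$ for digits $d\le3$, and $\chi(d)=-1$ otherwise. At an argument with leading digit $d$, both $\chi(d)\varphi$ and $\chi(d)\varphi_R$ are nonnegative. They are at least $1/8$ if $d\in\{1,2,5,6\}$.

Suppose that $\tau$ and $\tau'$ differ only at $R$. Then $\rho_\tau-\rho_{\tau'}$ is supported on $R$ and has zero marginals, so $\Gamma_\tau-\Gamma_{\tau'}$ vanishes outside $R$. By (b), both densities give $R$ mass $1/n$. Hence
\begin{equation}\label{eq:flip}
|\Gamma_\tau(u)-\Gamma_{\tau'}(u)|\le\frac1n\ind{u\in R}.
\end{equation}

\medskip\noindent\textbf{Step 3: The adversary.}
Fix a sign $\theta_R\in\{-1,1\}$ for every rectangle, and let $N_0=\lceil2T/n\rceil\le3T/n$. An action $y$ \emph{visits} $R$ if $4y\in R$. A rectangle is \emph{live} in round $t$ if it has been visited fewer than $N_0$ times before that round.

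The adversary $\cS_\theta$ draws $v_t$ from $\cD_{\rho_{\tau_t}}$, where $\tau_t$ equals $\theta$ on live rectangles and $0$ elsewhere. An action visits at most one rectangle per level. So at least half of the rectangles of each level are live at all times.

\medskip\noindent\textbf{Step 4: The comparator.}
Independently of the play, draw $U$ from the density
\[
\prod_{j=1}^h\bigl(1+\theta_{R_j(u)}\,\chi(\alpha_j)\,\chi(\beta_{h-j+1})\bigr),
\]
which is a product of the kind considered in Step 1. Almost surely, $\theta_{R_j(U)}\chi(\alpha_j)\chi(\beta_{h-j+1})=1$ for all $j$. So every term of \eqref{eq:riesz} is nonnegative at $U$, for every $\tau_t$.

By (b), $R_j(U)$ is uniform. Given this rectangle, both local digits lie in $\{1,2,5,6\}$ with probability $1/4$. For any history, the $j$th term is thus at least $1/(64n)$ with probability at least $1/8$. Since $g\ge1/2$ on $\cB$,
\begin{equation}\label{eq:comp}
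\E\sum_tg(U/4)\,\gamma_{\tau_t}(U/4)\ge\frac{hT}{1024\,n}.
\end{equation}

\medskip\noindent\textbf{Step 5: The learner.}
Now let the signs $\theta$ be independent and uniform. Grouping the terms of \eqref{eq:riesz} by rectangle gives
\[
\sum_tg(y_t)\gamma_{\tau_t}(y_t)=\sum_R\theta_RY_R .
\]
Here $Y_R$ collects the rounds in which $R$ is visited while live. It is a function of the actions played and of the signs other than $\theta_R$, and $|Y_R|\le N_0/(16n)$.

Fix all signs except $\theta_R$. By Claim~\ref{cl:family}, \eqref{eq:flip}, and the chain rule, the two resulting transcript laws have divergence at most $N_0/n^2$. By Pinsker's inequality, their total variation distance is at most $\sqrt{N_0}/n$. Therefore $\E[\theta_RY_R]\le N_0^{3/2}/(16n^2)$. Summing over the $hn$ rectangles,
\begin{equation}\label{eq:learner}
\E\sum_tg(y_t)\gamma_{\tau_t}(y_t)\le\frac{hN_0^{3/2}}{16n}\le\frac{hT}{3n}\sqrt{\frac T{n^3}}\le\frac{hT}{2048\,n}.
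\end{equation}

For each $\theta$, the regret $R_T(\cA,\cS_\theta)$ is at least the expected regret against the random action $U/4$. By Claim~\ref{cl:family}, \eqref{eq:comp}, and \eqref{eq:learner},
\[
\E_\theta R_T(\cA,\cS_\theta)\ge\frac1{32}\cdot\frac{hT}{2048\,n}=\Omega(T^{2/3}\log T).
\]
Some choice of $\theta$ attains this bound.
\end{proof}

\subsection{The stochastic lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
For an integer $h\ge1$, put $A=2^{-h}/32$. Choose the least $h$ with $ThA^3\le10^{-4}$. For large $T$, we then have $h=\Theta(\log T)$, $A=\Theta((Th)^{-1/3})$, and $64A\le1/8$.

For $j\in[h]$, let $d_j=2^{-j}/4$ and $d_j'=A/d_j$. Both are at most $1/8$. Let $\kappa$ be the continuous function that equals $1$ on $[-1,1]$, vanishes outside $(-2,2)$, and is linear in between. For $\theta\in[1/4,3/4]^2$, define
\[
\Gamma_\theta(u)=A\sum_{j=1}^h\kappa\Bigl(\frac{u_1-\theta_1}{d_j}\Bigr)\kappa\Bigl(\frac{u_2-\theta_2}{d_j'}\Bigr).
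\]
The mixed derivative of the $j$th summand, including the factor $A$, is bounded by $1$ in absolute value. Almost everywhere, it vanishes unless $d_j<|u_1-\theta_1|<2d_j$. These regions are disjoint for different $j$, so $\rho_\theta=1+\partial_1\partial_2\Gamma_\theta\ge0$.

The function $\Gamma_\theta$ vanishes on the boundary of the unit square. So $\rho_\theta$ is a density with uniform marginals, and $\Gamma_{\rho_\theta}=\Gamma_\theta$. Write $\gamma_\theta$ for $\gamma_{\rho_\theta}$. We have $0\le\Gamma_\theta\le hA=\Gamma_\theta(\theta)$.

Let $\theta$ be uniform on $[1/4,3/4]^2$, and fix $u$. The $j$th summand vanishes unless $\theta-u$ lies in $[-2d_j,2d_j]\times[-2d_j',2d_j']$. The boxes for $j$ and $k$ intersect in area $16A\,2^{-|j-k|}$, and $\theta$ has density $4$. Hence
\begin{equation}\label{eq:moments}
\E_\theta\Gamma_\theta(u)\le64hA^2,
\qquad
\E_\theta\Gamma_\theta(u)^2\le64A^3\sum_{j,k}2^{-|j-k|}\le192hA^3 .
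\end{equation}

Let $Y_\theta=\sum_t\gamma_\theta(y_t)\in[0,ThA]$. Under the instance $\rho\equiv1$, the transcript is independent of $\theta$. By \eqref{eq:moments}, the mean of $Y_\theta$ under that instance is at most $64ThA^2\le ThA/8$.

By Claim~\ref{cl:family}, the chain rule, and \eqref{eq:moments}, the divergence of that transcript law from the law under $\cD_{\rho_\theta}$ is at most $192\,ThA^3$ on average over $\theta$. By the inequalities of Pinsker and Jensen, the average total variation distance is at most $\sqrt{96\cdot10^{-4}}<1/8$. So under $\cD_{\rho_\theta}$, the mean of $Y_\theta$ is at most $ThA/4$ on average over $\theta$.

The action $\theta/4$ satisfies $g\gamma_\theta\ge hA/2$, while $g\gamma_\theta\le\gamma_\theta$ everywhere. By Claim~\ref{cl:family},
\[
\E_\theta R_T(\cA,\cD_{\rho_\theta})\ge\frac1{32}\Bigl(\frac{ThA}2-\frac{ThA}4\Bigr)=\Omega(T^{2/3}\log^{2/3}T).
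\]
Some $\theta$ attains this bound. Averaging over the valuation sequences drawn from $\cD_{\rho_\theta}$ gives a fixed sequence that attains it as well.
\end{proof}

\appendix
\section{Useful Inequalities}\label{app:ineq}

We use the following standard facts.

\paragraph{Divergence bounds.}
For probability distributions $\mu$ and $\mu'$, Pinsker's inequality states that $\mathrm{TV}(\mu,\mu')\le\sqrt{\mathrm{KL}(\mu\|\mu')/2}$. On a finite set, the $\chi^2$ bound states that $\mathrm{KL}(\mu\|\mu')\le\sum_i(\mu_i-\mu'_i)^2/\mu'_i$. If a function takes values in an interval of length $\ell$, its expectations under $\mu$ and $\mu'$ differ by at most $\ell\,\mathrm{TV}(\mu,\mu')$.

\paragraph{Chain rule.}
Run one algorithm in two environments. The divergence between the two transcript laws equals the expected sum, under the first environment, of the divergences between the conditional feedback laws in each round.

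\paragraph{Azuma--Hoeffding inequality.}
If $\Delta_1,\dots,\Delta_T$ are martingale differences with $|\Delta_t|\le1$, then $\Pr\bigl(\sum_t\Delta_t>a\bigr)\le e^{-a^2/(2T)}$ for every $a>0$.

\end{document}
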